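\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\dv}{\operatorname{div}}

\title[Exceptional log del Pezzo surfaces with $\delta=1$]
{Exceptional log del Pezzo surfaces with $\delta=1$\\
and compound Du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

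\begin{document}
\begin{abstract}
We give a short proof of Kudryavtsev's classification of exceptional log del
Pezzo surfaces with $\delta=1$, by showing that the Cox ring of a rank one
model is at worst compound Du Val. Four pairs are added to the list.
\end{abstract}
\maketitle

\section*{\bf Introduction}

The theory of complements reduces many questions on three-dimensional
singularities and contractions to log del Pezzo surfaces. The exceptional ones
are sorted by the number $\delta$ of divisors with log discrepancy at most
$1/7$. Shokurov \cite{Sh} proved that $\delta\le2$ and described the case
$\delta=2$. He also reduced the case $\delta=1$ to pairs $(S,tC+B)$ with
$\rho(S)=1$ and $t\ge6/7$. Abe \cite{Abe} studied these pairs when $p_a(C)=1$,
and Kudryavtsev \cite[theorem 2.1]{Kud} classified them in general, in a list
of 56 items.

The proof in \cite{Kud} partially resolves $S$ and maps the result to a known
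surface. The map depends on the genus and self-intersection of the transform of
$C$. Then $S$ is recovered by examining extractions over each of several dozen
configurations of curves.

We replace this geometry by one fact: \emph{the Cox ring of the orbifold
$(S,B)$ is smooth or compound Du Val} (theorem \ref{cdv}). So the pair is given
by two polynomials $f,g$ in four variables, and $f$ has multiplicity at most
two. It remains to see which monomials they can contain. Most of the list comes
from two formulas for $f$, whose exponents solve explicit inequalities. We use
no resolution graphs, no bound on $p_a(C)$, no classification of Gorenstein del
Pezzo surfaces, and no computer.

The statement in \cite{Kud} needs a small correction: four pairs have to be
added and one interval for $t$ has to be enlarged. We prove the corrected
statement and check that these changes are necessary (example \ref{new}). Item
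numbers refer to the arXiv version of \cite{Kud}, the only one we have compared.
As in \cite{Kud}, the reduction to $\rho=1$ is quoted from \cite{Sh}.

Several ideas are borrowed. Cox rings of pairs are studied in \cite{BM}, and
the singularities of Cox rings in \cite{KO}, \cite{Br}. To show that a cover is
compound Du Val by excluding crepant divisors is Reid's method \cite{Reid};
Jiang \cite{J} applied it to the gap of minimal log discrepancies. Sorting
polynomials by their monomials near the axes goes back to Arnold \cite{Arn}.
Lemma \ref{local} and the estimate in lemma \ref{move} come from \cite{Sh},
\cite{Kud}, and are reproved here. Among later works, \cite{LS} and \cite{HS}
find extremal coefficients of related pairs with computer assistance, and
\cite{Lo} proves the bound 66 for complements conjectured in \cite{Kud}. We
know of no second proof of the classification itself.

Section 1 contains the preliminaries and \S2 the classification theorem. In
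\S3 we prove that the Cox ring is compound Du Val, and in \S4 we find the
possible equations of $C$. The three resulting cases are treated in \S\S5--7.

\section{\bf Preliminaries}

We work over $\CC$. The log discrepancy of a divisor $E$ with respect to a
boundary $D$ is $A(E,D)$. A curve of degree $d$ in a weighted projective plane
is denoted by $X_d$. A binary form of degree $d$ in $\xi,\zeta$ is denoted by
$F_d(\xi,\zeta)$ if $\xi\zeta F_d$ has no multiple factor.

\begin{definition}
A projective surface pair $(X,D)$ is a \emph{log del Pezzo surface} if the
coefficients of $D$ have the form $1-1/k$ or lie in $[6/7,1]$, the divisor
$-(K_X+D)$ is nef, and there is a \emph{$\QQ$-complement}, that is, an lc
boundary $D^+\ge D$ with $K_X+D^+\sim_\QQ0$. It is \emph{exceptional} if all
$\QQ$-complements are klt. We put $\delta=\#\{E\mid A(E,D)\le1/7\}$. An
\emph{$n$-complement} is an lc boundary $D^+$ with $n(K_X+D^+)\sim0$ and
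$nD^+\ge n\lfloor D\rfloor+\lfloor(n+1)\{D\}\rfloor$.
\end{definition}

\begin{theorem}[{\cite[theorem 2.3, \S\S4--5]{Sh}}]\label{red}
Let $(X,D_X)$ be a log del Pezzo surface.
\begin{enumerate}
\item If it is not exceptional, it has an $n$-complement with
$n\in\{1,2,3,4,6\}$.
\item Let it be exceptional with $\delta=1$, and let $(X',D')$ be the crepant
extraction of the divisor $E$ counted by $\delta$, with $X'=X$ if $E$ lies on
$X$. There is a birational morphism $X'\to S$, not contracting $E$, with
$\rho(S)=1$. The image $(S,D)$ is an exceptional log del Pezzo surface with
$\delta=1$, and the $n$-complements of $(X,D_X)$ and $(S,D)$ induce each other.
\end{enumerate}
\end{theorem}

We also use three general results.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item {\rm\cite{Reid}, \cite[5.30, 5.35]{KM}.} If no crepant divisor is centred
at a Gorenstein canonical threefold point, then the point is smooth or
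\emph{compound Du Val}: its general hyperplane section is Du Val.
\item {\rm\cite[5.50]{KM}.} Let $V\subset\CC^4$ be a normal hypersurface and $G$
an effective $\QQ$-divisor not containing it. If $(V,G|_V)$ is klt, then
$(\CC^4,V+G)$ is plt near $V$.
\item {\rm\cite{Rab}.} A convex lattice polygon without interior lattice points
has lattice width one or is twice a unimodular triangle.
\end{enumerate}
\end{theorem}

From now on $(S,D)$ is as in theorem \ref{red}(2). Write $D=tC+B$ with
$6/7\le t<1$ and $B=\sum(1-1/k_i)B_i$. Then
\begin{equation}\label{one}
A(E,\tfrac67C+B)>\tfrac17\quad\text{for every divisor }E\ne C .
\end{equation}
In particular $k_i\le6$.

\begin{lemma}\label{local}
At a point $P\in C$ one of the following holds.
\begin{enumerate}
\item[(a)] $(S,C+B)\cong\bigl(\CC^2,\{x=0\}+(1-\frac1l)\{y=0\}\bigr)/\frac1r(q,1)$,
where $0\le q<r$, $\gcd(q,r)=1$ and $l\ge1$. If $r>1$, then
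\begin{equation}\label{range}
(1-t)q+1/l>r/7 .
\end{equation}
The number $l(r-q)$, called the \emph{defect} of $P$, is at most $6$.
\item[(b)] $S$ is smooth. Either $C$ has a node and $B=0$, or $C$ is smooth and
$B=\frac12B_1$ with $B_1$ smooth and simply tangent to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the germ as $\CC^2/G$ with $G$ acting freely off the origin, and let
$C',B'$ be the pullbacks. Log discrepancies do not decrease on such a cover,
so $\frac67\mult C'+\mult B'<\frac{13}7$.

If $C'$ is singular, then $B'=0$ and $C'$ has a double point. It is a node,
since other double points have lc threshold at most $5/6$. A nontrivial $G$
would contain some $\gamma\ne1$ preserving the branches, namely a square or
$-1$. One of $\gamma^{\pm1}$ would give a toric divisor over
$\CC^2/\langle\gamma\rangle$ of log discrepancy at most $1/7$. So $G=1$.

If $C'$ is smooth, $B'$ has at most one branch, which is smooth. If it is
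tangent to $C'$, the weights $(2,1)$ and $(3,1)$ show that its coefficient is
$1/2$ and the tangency is simple. Then $G=\frac1r(2,1)$, and the weights
$\frac1r(2,1)$ give log discrepancy $\frac2{7r}$, so $r=1$. Otherwise we have
(a). The weights $\frac1r(q,1)$ give \eqref{range}, whence $l(r-q)<7$. For
$r=1$ the defect is $l\le6$.
\end{proof}

Define $b$ by $K_S+bC+B\equiv0$. The pair $(S,C+B)$ is lc by the lemma. If
$b\ge1$, it would have a $\QQ$-complement, contrary to exceptionality. Hence
\begin{equation}\label{two}
6/7\le t\le b<1 .
\end{equation}

\begin{lemma}\label{move}
After replacing $C$ by a linearly equivalent curve, we may assume that all its
points are of kind {\rm(a)}. Condition \eqref{one} is preserved.
\end{lemma}

\begin{proof}
Let $\beta$ be the part of $B\cdot C$ coming from smooth points of $S$. By
adjunction,
\[
0<\chi:=(1-b)C^2=2p_a(C)-2+\beta+\sum\bigl(1-\tfrac1{rl}\bigr),
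\]
where the sum is over the singular points of $S$ on $C$. On the minimal
resolution,
\[
\widetilde C^2=C^2-\sum\tfrac qr\ge6\chi+2p_a(C)-2+\beta .
\]
A tangency gives $\beta\ge1$. A node gives $p_a(C)\ge1$, hence $\chi\ge1/2$.
In both cases $\widetilde C^2\ge2p_a(C)$. The surface is rational, so
$|\widetilde C|$ is free. The image of a general member is the required curve.
\end{proof}

\section{\bf The classification theorem}

Two pairs have the same \emph{type} if some isomorphism of the surfaces matches
the classes of $C$ and of the $B_i$, with their coefficients.

\subsection{}\label{recipe}{\it How to read the tables.}
An entry of tables 1--3 gives polynomials $f,g$ in four variables, with $g=w$
unless stated otherwise and $F_d$ general. Let $\Lambda$ be the abelian group
generated by the variables, with the relations that make $f$ and $g$
homogeneous. Put $H=\operatorname{Hom}(\Lambda,\CC^*)$ and
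\[
S=(\{f=0\}\setminus0)/H,\qquad C=\{g=0\},\qquad B=\sum(1-1/k_i)\{x_i=0\}.
\]
Here $x_i$ runs over the variables, and $k_i$ is the index of the subgroup of
$\Lambda$ generated by the other three.

In tables 1 and 2 we write $a=dn+e$ with $0\le e<n$. In table 1 the surface is
$\PP(m,1,dm-j)$ with coordinates $x^n,y,w$ if $e=0$. If $e=1$, it is the
quotient of $\PP(m,n,am-jn)$ by a group of order $\gcd(n,m)$. For table 2 take
$j=1$ and replace $w$ by $u^k$.

The labels are the item numbers of \cite{Kud}. A star marks the variant, listed
there, in which a component of $B$ splits. The labels N1--N4 are new. For
instance, $(k,a,n,m)=(2,3,2,5)$ and $j=2$ give
$(\PP(2,5,11),tX_{11}+\frac12X_{15})$, which is item 31.

\begin{theorem}\label{main}
Let $(X,D_X)$ be an exceptional log del Pezzo surface with $\delta=1$, and let
$(S,tC+B)$ be any model as in theorem {\rm\ref{red}(2)}. Then this model has the
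type of a pair in tables {\rm1--4}. Along $C$ it is described by lemma
{\rm\ref{local}}, and $t$ satisfies \eqref{range} and \eqref{two}.
\end{theorem}

\begin{center}\small
\begin{tabular}{|l|l||l|l|}
\multicolumn{4}{c}{Table 1. $f=u^k+x^eF_d(x^n,y^m)+wy^j$.}\\[2pt]\hline
$k,a,n,m$ & items for $j=0,1,\dots$ & $k,a,n,m$ & items for $j=0,1,\dots$\\\hline
2,3,1,3 & 3-3, 14-2, 13-3, 2-7, 9-3 & 2,10,3,1 & 20, 13-2\\
2,3,1,4 & 3-3, 26, 7-4, 21-1 & 2,12,4,1 & 3-3, 2-7\\
2,3,1,5 & 3-3, 36, 34 & 2,13,4,1 & 29\\
2,3,1,6 & 3-3, 40 & 3,2,1,4 & 2-6, 15-3, 6-9, 11-2, 1-4\\
2,3,2,5 & 6-6, 37, 31, 28 & 3,2,1,5 & 2-6, 24, 22-2\\
2,3,2,6 & 6-6, 49 & 3,2,1,6 & 2-6, 30\\
2,4,1,2 & 4*, 10-1 & 3,3,2,3 & 6-6, 17-3\\
2,4,2,3 & 2-7*, 9-3*, 8-4* & 3,3,3,4 & 1-4*, 8-7*\\
2,4,2,4 & 2-7*, 15-2* & 3,3,3,5 & 1-4*\\
2,4,3,4 & 8-3, 38, N4 & 3,4,3,2 & 8-3, 12-3\\
2,4,3,5 & 8-3, 41 & 3,4,4,3 & 1-4*, 6-13\\
2,4,3,6 & 8-3 & 3,5,2,1 & 7-2, 6-8\\
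2,4,4,5 & 1-2, 11-3, 9-6 & 3,7,3,1 & 13-1\\
2,4,4,6 & 1-2, 16 & 3,8,4,1 & 2-6, 1-4\\
2,5,1,1 & 5, 4 & 3,10,5,1 & 2-6, 1-4\\
2,5,2,2 & 7-3*, 48 & 4,2,1,3 & 2-5, 9-4, 8-5\\
2,5,4,3 & 11-1, 32, 23 & 4,2,1,4 & 2-5, 15-3\\
2,5,4,4 & 11-1, 50 & 4,3,1,1 & 3-2, N3\\
2,5,4,5 & 11-1 & 4,3,2,2 & 6-6, 47-2\\
2,5,5,4 & 1-2, 8-6, 2-9* & 4,5,5,2 & 1-2, 2-10\\
2,5,5,5 & 1-3, 11-3 & 5,2,1,2 & 2-4, 6-10, N2\\
2,5,5,6 & N1 & 5,2,1,3 & 2-4\\
2,6,3,2 & 2-7*, 6-7 & 5,3,1,1 & 3-2\\
2,6,6,4 & 1-2, 8-6 & 5,3,2,2 & 6-6\\
2,7,2,1 & 10-2, 7-3 & 5,4,2,1 & 2-4, N2\\
2,7,3,2 & 13-2* & 6,2,1,2 & 2-3, 6-10\\
2,9,3,1 & 3-3, 2-7 & & \\\hline
\end{tabular}
\end{center}

\begin{center}\small
\begin{tabular}{|l|l||l|l||l|l||l|l|}
\multicolumn{8}{c}{Table 2. $f=u^ky+x^eF_d(x^n,y^m)+w$.}\\[2pt]\hline
$k,a,n,m$ & item & $k,a,n,m$ & item & $k,a,n,m$ & item & $k,a,n,m$ & item\\\hline
2,4,1,1 & 3-1 & 2,4,2,2 & 6-5* & 3,3,1,1 & 2-2 & 4,2,1,2 & 6-4\\
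2,5,2,1 & 6-3 & 2,4,3,2 & 12-1 & 3,4,2,1 & 1-1 & 4,2,1,3 & 9-2\\
2,6,3,1 & 1-1 & 2,5,4,2 & 46 & 3,3,2,2 & 47-1 & 5,2,1,2 & 6-4\\
2,7,3,1 & 8-2 & 2,3,1,3 & 14-1 & 3,2,1,3 & 9-2 & 6,2,1,2 & 6-4\\
2,8,4,1 & 1-1 & 2,3,2,3 & 17-1 & 3,2,1,4 & 15-1 & & \\
2,3,1,2 & 7-1 & 2,4,3,3 & 45 & 4,4,2,1 & 1-1 & & \\\hline
\end{tabular}
\end{center}

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}
\multicolumn{3}{c}{Table 3. Further equations.}\\[2pt]\hline
$f$ & parameters & items\\\hline
$x^2+y^3+xyz^p+z^{6p}+wz^j$ & $j=0$, $2\le p\le6$ & 6-1\\
 & $j=1$, $2\le p\le5$ & 51-$p$\\
 & $j=2$, $p=2,3,4$ & 51-1, 51-6, 51-2\\
 & $j=3$, $p=2,3$ & 53-2, 51-1\\
 & $j=4$, $p=2$ & 53-1\\
$x^2+y^3z+xyz^p+z^{6p-2}+w$ & $p=2,3,4$ & 9-1, 22-1, 35\\
$x^2z+y^3+xyz^p+z^{6p-3}+w$ & $p=2,3$ & 8-1, 19\\
$x^2z^e+xy^2+xyz^2+z^{8-e}+w$ & $e=0,1$ & 2-1, 6-2\\
$x^2+y^4+xyz^2+z^8+wz^j$ & $j=0,1$ & 52-1, 54\\
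$x^2+y^4z+xyz^2+z^7+w$ & & 52-2\\
$x^2y+y^2z+z^cx+w$ & $c=3,4$ & 18-1, 25-1\\
$u^2+xy(x^n+y^m)+w$ & $n=2$, $m=3,4$ & 27, 43\\
 & $n=3$, $m=3,4$ & 44, 42\\
$x_1x_2+y^2+z^3$ & $g=x_1z+x_2y$ & 55\\
$x_1x_2+y^2+z^2$ & $g=x_1z+x_2^2y$ & 56\\\hline
\end{tabular}
\end{center}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l||l|l|l|}
\multicolumn{6}{c}{Table 4. The remaining pairs on weighted projective planes.}\\[2pt]\hline
item & weights & $D$ & item & weights & $D$\\\hline
2-8 & 1,1,2 & $tX_1+\frac12X_2+\frac23X_2+\frac34X_1$ & 13-4 & 1,3,7 & $tX_3+\frac12X_7+\frac23X_7$\\
2-8 & 1,1,2 & $tX_1+\frac12X_2+\frac23X_2+\frac45X_1$ & 14-3 & 1,3,8 & $tX_3+\frac12X_8+\frac23X_8$\\
2-9 & 1,1,2 & $tX_1+\frac12X_3+\frac45X_2$ & 15-2 & 1,4,7 & $tX_7+\frac12X_{12}$\\
6-5 & 1,2,3 & $tX_4+\frac12X_5$ & 17-2 & 2,3,7 & $tX_7+\frac12X_{12}$\\
6-11 & 1,2,3 & $tX_2+\frac12X_3+\frac23X_4$ & 17-4 & 2,3,7 & $tX_3+\frac23X_{14}$\\
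6-12 & 1,2,3 & $tX_2+\frac34X_3+\frac12X_4$ & 18-2 & 3,4,5 & $tX_9+\frac12X_8$\\
7-5 & 1,2,5 & $tX_2+\frac12X_5+\frac34X_5$ & 18-3 & 3,4,5 & $tX_8+\frac12X_9$\\
8-4 & 1,3,4 & $tX_4+\frac12X_9$ & 18-4 & 3,4,5 & $tX_8+\frac12X_{10}$\\
8-7 & 1,3,4 & $tX_3+\frac23X_8$ & 18-5 & 3,4,5 & $tX_5+\frac12X_{15}$\\
9-5 & 1,3,5 & $tX_3+\frac23X_5+\frac12X_6$ & 21-2 & 1,4,9 & $tX_4+\frac12X_9+\frac23X_9$\\
10-3 & 1,2,7 & $tX_2+\frac12X_7+\frac23X_7$ & 25-2 & 3,5,7 & $tX_5+\frac12X_{21}$\\
12-2 & 2,3,5 & $tX_5+\frac12X_{11}$ & 33 & 3,7,8 & $tX_7+\frac12X_{24}$\\
12-2* & 2,3,5 & $tX_5+\frac12X_6+\frac12X_5$ & 39 & 4,5,11 & $tX_{11}+\frac12X_{20}$\\\hline
\end{tabular}
\end{center}

\begin{remark}
We complete the comparison with \cite{Kud}. Inequality \eqref{range} gives
$t<\frac{13}{14}$ in items 11-1, 23, 32, 43, gives $t<\frac{19}{21}$ in 8-3
($k_1=3$), 12-3, 13-1, and gives $t<\frac{25}{28}$ in 18-3. With \eqref{two}
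this yields the printed intervals, with two changes. In 11-1 ($k=3$) the bound
is $\frac{13}{14}$ instead of $\frac{19}{21}$, and the interval in 32 becomes
shorter. The conditions on $C$ and the $B_i$ are those of lemma \ref{local}. The
tangency forbidden in 1-4 would give log discrepancy $\frac1{15}$.

For $j>0$ in table 3, eliminating $w$ shows how $S$ arises from the surface
with $j=0$. One blows up $C\cap\{z=0\}$, with weights in the ratio $j:p$ on
these two curves ($p=2$ for item 54), and contracts $\{z=0\}$. This gives the
diagrams 51, 53, 54. In 55 the singular points are $\frac17(3,1)$, $A_4$, $A_1$,
and in 56 they are $\frac18(5,1)$, $A_3$, $A_2$. The $(-1)$-curves of these two
diagrams are coordinate curves.
\end{remark}

\begin{example}\label{new}
The additional pairs are
\begin{align*}
&\text{N1: }(\PP^2,\,tX_1+\tfrac12X_1+\tfrac45X_1+\tfrac56X_1),&
&\text{N2: }(\PP^2,\,tX_1+\tfrac12X_1+\tfrac45X_2),\\
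&\text{N3: }(\PP(1,1,2),\,tX_2+\tfrac34X_3),&
&\text{N4: }(\PP(2,3,5),\,tX_5+\tfrac12X_8+\tfrac12X_3),
\end{align*}
with $b=\frac{13}{15},\frac9{10},\frac78,\frac9{10}$. The last three differ from
printed pairs only in how $B$ splits into components. Take general curves and
$t=6/7$. Consider also $(\PP(1,4,5),tX_5+\frac12X_5+\frac23X_4)$ with
$\frac{19}{21}\le t<\frac{13}{14}$, where $b=\frac{29}{30}$.

These five pairs are locally toric, with exceptional log discrepancies greater
than $1/7$, except at one point of N4. That point is $\frac15(1,4)$ with
boundary $\frac12\{y(y+x^4)=0\}$, and its minimal log discrepancy is $1/5$.
Hence $\delta=1$. An $n$-complement with $n\le6$ would dominate $C+B$, which
is impossible as $b<1$. So the pairs are exceptional by theorem \ref{red}(1).
\end{example}

\section{\bf First step of the proof: the Cox ring}

We choose $C$ as in lemma \ref{move}; this does not change the type. The Cox
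ring of $S$ is a normal domain whose homogeneous elements factor uniquely. The
homogeneous primes are the equations of irreducible curves
\cite[\S\S1.5--1.6]{ADHL}. It is finitely generated, being finite over the
section ring of an ample divisor. Let $s_i$ be the equation of $B_i$ and put
\[
R=\Cox(S)[y_i]/(y_i^{k_i}-s_i),\qquad V=\operatorname{Spec}R .
\]
This ring is graded by the group $\Lambda$ obtained from
$\operatorname{Cl}(S)$ by adjoining the classes $B_i/k_i$. The $s_i$ cut out
reduced divisors without common components, so $R$ has the same properties as
$\Cox(S)$. In particular, divisors on $V$ invariant under
$H=\operatorname{Hom}(\Lambda,\CC^*)$ are principal. We have
$S=(V\setminus0)/H$. The generic stabilizer has order $k_i$ over $B_i$ and is
trivial over any other curve.

All polynomials and coordinate changes below are $\Lambda$-homogeneous, and
\emph{irreducible} and \emph{prime} are meant in the graded sense. We write
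$[x]\in\Lambda$ for the class of $x$, and $|x|>0$ for its numerical degree,
normalized as convenient. Let $\mm$ be the ideal of the origin, $g$ the equation
of $C$, and $W=\{g=0\}\subset V$.

\subsection{}\label{defect}{\it Computing the defect.}
Near $P\in C$ the orbifold $(S,B)$ is $\CC^2/\frac1{rl}(ql,1)$. The restriction
$\Lambda\to\ZZ/rl$ is onto, since $K_S+C+B$ maps to a generator. So over a
neighbourhood of $P$ we have $V=(H\times\CC^2)/\mu_{rl}$, a free quotient.
Therefore $V$ and $W$ are smooth along $W\setminus0$. Moreover, $\ZZ/rl$ is the
quotient of $\Lambda$ by the classes of the generators not vanishing at $P$.
If $\zeta$ vanishes on $W$ to first order over $P$, then the defect is the least
$\nu>0$ such that $[g]+\nu[\zeta]=0$ in this quotient.

\begin{lemma}\label{val}
The canonical sheaf of $V$ has a homogeneous generator $\Omega$, and
$|\Omega|=b|g|$. Let $v$ be a $\CC^*$-invariant divisorial valuation of
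$\CC(V)$, with restriction $c\ord_E$ to $\CC(S)$, where $c\ge0$ is an integer.
Then
\[
1+v(\Omega)-b\,v(g)=c\,A(E,bC+B).
\]
\end{lemma}

\begin{proof}
Take a rational 2-form $\theta$ on $S$ and put $\Theta=\theta\wedge dg/g$. Its
divisor is invariant, hence principal, which gives $\Omega$. On $\CC(S)(g)$ the
valuation $v$ is monomial in $g$ and an equation of $E$. Since $\CC(V)$ is
finite over this field, the Hurwitz formula gives
$1+v(\Theta)=c(1+\ord_E\theta)$. Choose $\varphi\in\CC(S)$ with
$\dv\varphi=N(\dv\theta+bC+B)$. Then
\[
1+v(\Theta)-v(\varphi)/N=c\,A(E,bC+B).
\]
Applied to prime divisors of $V$, this shows that $\Theta^N/\varphi$ has divisor
$-NbW$. So it is a constant multiple of $\Omega^N/g^{Nb}$, and both claims follow.
\end{proof}

\begin{theorem}\label{cdv}
The pair $(V,\frac67W)$ is lc, and $V$ is smooth or compound Du Val at the origin.
\end{theorem}

\begin{proof}
By equivariant resolution it suffices to consider invariant valuations $v$
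centred on $V$. Put $A(v)=1+v(\Omega)$. If $c=0$, then $A(v)=b\,v(g)>0$.

Let $c>0$. Choose a section $g'$ of a free multiple $NC$ that does not vanish at
the centre of $E$. Then $Nv(g)=Nc\ord_EC+v(g')$. Hence $v(g)\ge c\ord_EC$, and
this is strict if $v$ is centred at the origin. By lemma \ref{val} and
\eqref{one},
\[
A(v)-\tfrac67v(g)\ \ge\ c\,A(E,\tfrac67C+B)\ \ge\ \tfrac17,
\]
and the last inequality is strict unless $E=C$. Thus $(V,\frac67W)$ is lc and
$V$ is klt. As $K_V$ is Cartier, $V$ is canonical.

Suppose that $v$ is centred at the origin and $A(v)=1$. Since $1/b$ is not an
integer, $c>0$. The displayed inequality forces $v(g)=1$ and $E=C$. This
contradicts $v(g)>c\ord_EC$. Now apply theorem \ref{known}(1).
\end{proof}

So $V=\{f=0\}\subset\CC^4$ with $\mult f\le2$. If $V$ is singular and
$g\notin\mm^2$, we take $g$ as a coordinate $w$. If $V$ is smooth, we add $w=g$
as a fourth coordinate. Each $B_i$ is cut out by a coordinate, namely one moved
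by its stabilizer. Thus $\Lambda,f,g$ determine the pair as in \ref{recipe}.
Since $\Omega$ is the residue of $dx_1\cdots dx_4/f$, we have
\begin{equation}\label{deg}
|x_1x_2x_3x_4|-|f|=b|g| .
\end{equation}
The condition $\rho(S)=1$ will enter through unique factorization:
\begin{equation}\label{prime}
\text{an irreducible polynomial $\pi$ with $|\pi|<|f|$ is prime in $R$.}
\end{equation}

\section{\bf Equation of the curve $C$}

In \S\S4--6 we assume $g=w$. Put $h(x,y,z)=f|_{w=0}$. Then $W=\{h=0\}$ has an
isolated singularity. The group $H$ acts faithfully on $W$, so $[x],[y],[z]$
generate $\Lambda$. By \eqref{deg},
\[
\eta:=1-|xyz|/|h|=(1-b)|w|/|f|>0 .
\]
Hence $W$ is not klt. As $V$ is klt, $f$ involves $w$. So
\begin{equation}\label{eta}
|w|\ge7\,(|h|-|xyz|),\qquad 0<\eta\le\frac1{7\deg_wf}.
\end{equation}
Since $\eta>0$, no monomial of $h$ is linear or a product of two distinct
variables. The singularity is isolated, so for each variable $x$ there is an
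\emph{axis monomial} $x^\alpha$ or $x^\alpha x'$ in $h$, with $\alpha\ge2$ and
$x'$ another variable.

\begin{proposition}\label{ell}
Suppose that a monomial of class $[h]$ is divisible by $xyz$. After permuting
the variables and putting $|z|=1$, it is $xyz^p$ with $p\ge2$, and one of the
following holds.
\begin{enumerate}
\item[(a)] $h$ contains $x^2z^e$ and $y^3z^{e'}$ with $e+e'\le1$, and
$(|x|,|y|)=(3p-2e-e',\,2p-e-e')$.
\item[(b)] $p=2$ and $(|x|,|y|)=(4,2)$, $(3,2)$ or $(\frac72,\frac32)$.
\end{enumerate}
Here $\Lambda\cong\ZZ$, except that for $(4,2)$ there may be a torsion class
$[x]-2[y]$ of order two.
\end{proposition}

\begin{proof}
Write the monomial as $xyz\gamma$ with $z\mid\gamma$. Then
$|z|\le|\gamma|\le|h|/7$, so $|xy|\ge\frac57|h|$. All variables have degree at
most $|h|/2$, hence $|x|,|y|>|h|/7$ and $\gamma=z^{p-1}$. Thus
\[
|h|=|x|+|y|+p\ge7(p-1)>10p/3 .
\]
Let $|x|\ge|y|$. Then $|x|>|h|/3$, and $x^2y$ would give $|h|\le3p$. So the axis
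monomial of $x$ is $x^2z^e$ with $e\le1$. Then $|h|=2|y|+2p-e$ and $|y|>2p/3$.
The axis monomial of $y$ is therefore $y^3z^{e'}$, $y^4z^{e'}$ or $y^2x$. In the
last two cases $|h|\le4p$, and for $y^3z$ with $e=1$ we have $|h|=6p-5$. These
force $p=2$ and give (b). The remaining cases are (a). The relations between
the three monomials give $\Lambda$.
\end{proof}

\begin{proposition}\label{rat}
Suppose that no monomial of class $[h]$ is divisible by all three variables.
In suitable coordinates $h$ is one of
\begin{enumerate}
\item[(I)] $u^k+x^ey^{e'}F_d(x^n,y^m)$,
\item[(II)] $u^ky+x^eF_d(x^n,y^m)$ with $(d,e)\ne(1,0)$,
\item[(III)] $x^2y+y^2z+z^cx$ with $c=3,4,5$ and $\eta=\frac{c-2}{4c+1}$.
\end{enumerate}
Here $k\ge2$, $d\ge1$ and $e,e'\le1$. The relations of $\Lambda$ are those making
$h$ homogeneous, together with $n[x]=m[y]$ in {\rm(I)} and {\rm(II)}.
\end{proposition}

\begin{proof}
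The exponents of Laurent monomials of class $[h]$ form a plane lattice, and the
positive octant cuts a triangle $\Delta$ from its plane. By assumption $\Delta$
has no interior lattice point. The Newton polygon $\Pi$ of $h$ meets every side
of $\Delta$. It is two-dimensional, since otherwise $W$ would be toric, hence
klt. An edge of $\Pi$ not contained in a side of $\Delta$ is primitive.

Suppose that no edge lies in a side. Then $\Pi$ is a unimodular triangle with
one vertex inside each side. Its vertices are the axis monomials, so
$h=x^\alpha y+y^\beta z+z^cx$ and
\[
\eta=\frac{(\alpha-1)(\beta-1)(c-1)-1}{\alpha\beta c+1}.
\]
The condition $0<\eta\le1/7$ leaves (III).

Suppose that $\Pi$ is twice a unimodular triangle. Then $\Pi=\Delta$ and $h$ is a
quadratic form in $x^{l_1},y^{l_2},z^{l_3}$ with $\sum1/l_i\ge12/7$. So, say,
$l_3=1$. A substitution $z\mapsto z+\lambda x^{l_1}$ removes a vertex of $\Pi$.

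By theorem \ref{known}(3) we may now assume that $\Pi$ has width one and has an
edge in a side of $\Delta$. If one of the two lines bounding the strip contains
a non-primitive edge, that edge lies in a side. Otherwise $\Pi$ is a unimodular
triangle or a unit parallelogram, of width one over every edge. So $\Pi$ has
width one over a side of $\Delta$. This means that $h=u^kL(x,y)+\phi(x,y)$,
with $\Lambda$ as stated. The singularity is isolated, so $L$ is a constant or
can be taken to be $y$. Then $k\ge2$ and $\phi$ is reduced. This gives (I) or
(II); the excluded case $(d,e)=(1,0)$ of (II) has form (I).
\end{proof}

If $n=1$, a substitution $x\mapsto x+\lambda y^m$ makes $e=0$. We always do this,
and likewise for $e'$ when $m=1$. Put $a=dn+e$.

\section{\bf Case $g=w$ and $\deg_wf=1$}

Here $f=h+w\psi$, where $\psi$ does not involve $w$. By \eqref{eta},
\begin{equation}\label{psi}
|\psi|\le(1-7\eta)|h| .
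\end{equation}
By \eqref{prime}, every irreducible factor of $\psi$ cuts out a single reduced
$H$-orbit on $W\setminus0$.

\medskip\noindent{\bf A).} {\it $h$ is as in proposition \ref{ell}.}
In case (b), \eqref{psi} gives $\psi=1$, or $\psi=z$ for the degrees $(4,2)$. In
the latter case $h|_{z=0}$ is irreducible, so $[x]\ne2[y]$. We get 2-1, 52-1,
6-2, 52-2 and 54.

In case (a), $|\psi|\le7-p-3e-2e'$. A factor other than $z$ would be
$y+\lambda z^{|y|}$, with $p=2$ and $e=0$. On its zero set $h$ is a quadratic
form in $x$ and $z^{|x|}$, which is reducible. So $\psi=z^j$.

If $e+e'=1$, then $h|_{z=0}$ is a square or a cube, so $j=0$. For $e'=1$ the
$y$-axis has defect $2p-3$, and for $e=1$ the $x$-axis has defect $3p-5$. We get
9-1, 22-1, 35 and 8-1, 19. For $e=e'=0$ we need the following test.

\begin{lemma}\label{test}
Let $\xi$ be a variable of $h$ and $j=\ord_\xi\psi$. Let $m$ be the order of the
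subgroup of $H$ fixing the other two variables of $h$. Then
$m<7\bigl(1-j(1-b)\bigr)$.
\end{lemma}

\begin{proof}
The field $\CC(V)$ is generated by the variables of $h$, and $\Omega$ is their
volume form divided by $\psi$. For $v=\ord_\xi$ we have $v(\Omega)=v(w)=-j$ and
$c=m$. The ratio $v(x_i)/|x_i|$ is smallest for $x_i=w$, so the centre of $E$ is
not contained in $C$. By lemma \ref{val}, $A(E,\frac67C+B)=(1-j+bj)/m$. Apply
\eqref{one}.
\end{proof}

For $\xi=z$ we have $m=p$ and $1-b=\frac{p-1}{6p-j}$, so the test reads
$p+j\le6$. This is the first entry of table 3. For $j>0$, completing the square
and the cube and changing $w$ gives $V\cong\{x^2+y^3+wz^j=0\}$. So the type does
not depend on $h$, and the same holds for 54.

\medskip\noindent{\bf B).} {\it $h$ has form {\rm(II)} or {\rm(III)}.}
We claim that $\psi=1$. Otherwise take a factor $\pi$, and let $s$ be the order
of the stabilizer of its orbit. The class $s[\pi]$ is trivial on all stabilizers
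in $W\setminus0$ and has degree one on $C$. In (III) we have $c\le4$ by
\eqref{psi}, the weights $c+1$, $2c-1$, $3$ are pairwise coprime, and such a
class has degree divisible by $4c+1$. In (II), triviality on the stabilizers of
points with $y\ne0$ makes the class a multiple of $[y]$. But $[y]$ has degree
$a/(am-n)$ on $C$, and $a\nmid n$. The claim follows.

In (III) the $y$-axis has defect $2c-3$. We get 18-1 and 25-1.

In (II) the curve $u=0$ has coefficient $1-1/k$. The point $x=0$, $y\ne0$ of $C$
has defect $n$ if $e=0$, and $k(n-1)$ if $e=1$. So
\begin{equation}\label{ends}
k\le6,\qquad n\le6\ \text{ if }e=0,\qquad 2\le n\le1+6/k\ \text{ if }e=1 .
\end{equation}
For $m\ge2$ the $u$-axis has defect $a(m-1)-n\le6$. As $a>n$, this gives
$m\le4$. Finally, $0<\eta\le1/7$ reads
\[
\frac k{k-1}+\frac nm\ <\ a\ \le\ \frac{7(k-1)}{6k-7}\Bigl(\frac k{k-1}+\frac nm\Bigr).
\]
The solutions form table 2.

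\medskip\noindent{\bf C).} {\it $h=u^k+\phi(x,y)$ has form {\rm(I)}.}
As $|\psi|<|h|$, the polynomial $\psi$ is a power of $u$ times a polynomial in
$x,y$. If $u\mid\psi$, then $\phi$ is irreducible, so $h=u^k+x^n+y^m$ and $\psi$
is a monomial. By \eqref{psi} it is not divisible by $uxy$. Permuting the
variables, we may always assume $\psi=\psi(x,y)$. Then $k\le6$, and $S$ is toric
with coordinates $x,y,w$.

The factors of $\psi$ are among $x$, $y$, $x^n-\lambda y^m$, and none divides
$\phi$. After changing $x,y$, either $\psi=y^j$, or $xy\mid\psi$, or $\psi$ has a
factor $x^\alpha+\dots+y^\beta$ with $2\le\alpha\le\beta$. In the last case
$n\le m$ and $\alpha=\max(n,2)$.

\smallskip
(1) {\it $\psi=y^j$ with $j\ge0$.} Conditions \eqref{ends} hold as in B). If
$e=e'=1$, then $j=0$ and they apply to $m$ too. Then
$1-\eta=\frac1k+\frac{n+m}{dnm+n+m}\in[\frac67,1)$ forces $k=2$ and $d=1$, and
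gives 27, 43, 44, 42.

Otherwise we may assume $e'=0$. Now \eqref{eta}, \eqref{psi} and lemma \ref{test}
read
\begin{gather}
\frac67\le1-\eta=\frac1k+\frac1a+\frac n{am}<1,\label{first}\\
j\le\frac{am}n(1-7\eta),\qquad m+j\Bigl(7-\frac7k-\frac{7+n}a\Bigr)<7 .\label{second}
\end{gather}
Lemma \ref{test} also gives $m\le6$. The solutions $(k;n,m)$ of \eqref{ends} and
\eqref{first} are as follows. For $e=0$ they are given up to interchanging $n$
and $m$, and in the first line up to any permutation.
\[
\begin{array}{c|c|l}
e&d&(k;n,m)\\\hline
0&1&(2;4,5),\ (2;4,6),\ (2;5,5),\ (2;5,6),\ (3;3,4),\ (3;3,5)\\
 &2&(2;2,3\text{--}4),\ (3;1,4\text{--}6),\ (4;1,3\text{--}4),\ (5;1,2\text{--}3),\ (6;1,2)\\
 &3&(2;1,3\text{--}6),\ (4;1,1),\ (5;1,1)\\
 &4&(2;1,2)\\
 &5&(2;1,1)\\\hline
1&1&(2;2,5\text{--}6),\ (3;2,3),\ (4\text{--}5;2,2),\ (2;3,4\text{--}6),\ (3;3,2),\ (2;4,3\text{--}5)\\
 &2&(2;2,2),\ (3;2,1),\ (2;3,2),\ (3;3,1)\\
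 &3&(2;2\text{--}4,1)
\end{array}
\]
For each of them \eqref{second} gives the range of $j$. The result is table 1.
It omits reorderings that allow only $j=0$, and the interchange of $u$ and $x$
when $a=n$.

\smallskip
In the other two cases put $\kappa=|xy|$. Then \eqref{eta} and \eqref{psi} become
\begin{equation}\label{kappa}
\kappa<(1-1/k)|h|,\qquad|\psi|\le7\kappa-(6-7/k)|h| .
\end{equation}

(2) {\it $xy\mid\psi$.} Here $e=e'=0$, and $n,m\le6$ by lemma \ref{test}. By
\eqref{kappa},
\[
1-\frac7{6k}\le\frac1{dn}+\frac1{dm}<1-\frac1k .
\]
Taking $n\le m$, we find
\[
(k,d,n,m)=(2,1,4,5),\ (2,2,2,3),\ (2,3,1,3),\ (2,3,1,4),\ (3,2,1,4),\ (2,1,4,6).
\]
With $\psi=xy$ the first five are 39, 17-2, 9-3, 15-2, 8-7, and the sixth fails
lemma \ref{test}. The only other $\psi$ allowed by \eqref{kappa} is $xy^2$, in
the first and third cases. The first fails lemma \ref{test}, and the third is 8-4.

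\smallskip
(3) {\it $\psi$ has a factor $x^\alpha+\dots+y^\beta$.} Put $|y|=1$, so that
$|x|=\beta/\alpha$ and $|h|\in\frac1\alpha\ZZ$. Both $\phi$ and $w\psi$ lie in
$\mm^3$, so $k=2$. By \eqref{kappa},
\[
2\kappa<|h|\le\tfrac25(7\kappa-|\psi|),\qquad
\beta\le|\psi|<2\kappa=2+2\beta/\alpha .
\]
If $\alpha\ge3$, then $\alpha=3$ and $\beta\le5$, and the interval for $|h|$
contains no multiple of $1/3$. If $\alpha=2$, then $|h|=\beta+5/2$ and
$|\psi|=\beta$. Thus $\beta=m$ is odd, $n=2$, $e=1$ and $(2d-1)m+2e'=5$. The
solutions $m=5$ and $m=3$ are 2-9 and 12-2.

\section{\bf Case $g=w$ and $\deg_wf\ge2$}

By \S5 we may assume that no choice of the other three coordinates makes $f$
linear in $w$. Then $\eta\le1/14$. We take the degrees of the variables of $h$
to be integers without a common factor; then $|w|$ is an integer.

\begin{lemma}\label{conic}
Let $f=\phi_0+x^2\phi_1+w^2\phi_2$ with $\phi_i\in\CC[y,z]$. Suppose that the
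subgroup $H_0\subset H$ fixing $y,z$ is generated by $(x,w)\mapsto(-x,-w)$. Then
an irreducible binomial factor $\pi$ of $\phi_0$ is not prime in $R$. If such a
factor exists and $\phi_1=1$, then $f$ can be made linear in $w$.
\end{lemma}

\begin{proof}
Off the origin, the plane curve $\pi=0$ is one orbit with stabilizer $H_0$. The
fibre of $V$ over a point of it is a double line or two $H_0$-invariant lines.
So $\pi$ is not prime, and $\pi=\pi_1\pi_2+\lambda f$ with nonconstant $\pi_i$.
As $|\pi|\le|f|$, the factor $\lambda$ is a nonzero constant. If $\phi_1=1$,
then up to constants $\pi_{1,2}=x\pm\sigma(y,z,w)$ with $\sigma$ linear in $w$.
Take $\pi_1$ as a coordinate in place of $x$.
\end{proof}

\noindent{\bf A).} {\it $h\in\mm^3$.} The variables of $h$ have degree less than
$|f|/2$, so the quadratic term of $f$ is $w^2$. Proposition \ref{ell} and form
(III) have $\eta\ge1/13$, so $h$ has form (I) or (II).

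In (I) we have $k\ge3$ and $|xy|\le\frac23|h|$. Hence $k=3$ and
$\frac{25}{42}\le|xy|/|h|<\frac23$. The axis monomials leave
$(|u|,|x|,|y|;|h|)=(8,9,6;24)$ or $(5,6,3;15)$. The first is 6-11, and in the
second $|w|$ is not an integer.

In (II) we have $a\ge3$ and $|xy^2|\le|h|$. So
$\frac{13}{14}\le\frac1k+\frac1a+\frac{k-1}{2k}(1-\frac1a)$, whence $k=2$ and
$a\le4$. Then $0<\eta\le1/14$ leaves $u^2y+x(x^2+y^3)$ and $u^2y+x(x^3+y^2)$,
both with $\Lambda=\ZZ$. In the first, $x^2+y^3$ is not prime by lemma
\ref{conic}. In the second, $f|_{y=0}$ is a quadratic form in $w$ and $x^2$, so
$y$ is not prime. Both contradict \eqref{prime}.

\medskip\noindent{\bf B).} {\it $h\notin\mm^3$.} Then $f=x^2+\phi(y,z,w)$. Put
$\phi_0=\phi|_{w=0}$. Its axis monomials are $y^\alpha,z^\beta$, or
$y^\alpha,yz^\beta$, or $y^\alpha z,yz^\beta$, up to symmetry. Accordingly
\[
\frac{|yz|}{|f|}=\frac{\alpha+\beta}{\alpha\beta},\qquad
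\frac{\alpha+\beta-1}{\alpha\beta}\qquad\text{or}\qquad
\frac{\alpha+\beta-2}{\alpha\beta-1},
\]
and this number lies in $[\frac37,\frac12)$. There are twelve systems of
degrees. The last column lists all $|w|\ge7(|f|/2-|yz|)$ for which some monomial
in $y,z,w$ of degree $|f|$ is divisible by $w^2$.
\[
\begin{array}{r|l|l|l}
 &\phi_0&|y|,|z|;|f|&|w|\\\hline
1&y^3+z^7&14,6;42&7,8,9,10,11,12,14,15,18,21\\
2&y^3+yz^5&10,4;30&7,8,9,10,11,13,15\\
3&y^3z+z^5&8,6;30&7,8,9,10,11,12,15\\
4&y^3z+yz^4&6,4;22&7,8,9,11\\
5&y^3+yz^7&14,4;42&21\\
6&z\cdot\text{cubic}(y,z^2)&4,2;14&7\\
7&\text{cubic}(y,z^3)&6,2;18&7,8,9\\\hline
8&y^3+z^8&8,3;24&7,8,9,12\\
9&y^5+z^4&4,5;20&8,10\\
10&y^3+z^{10}&10,3;30&15\\
11&y^4z+z^4&3,4;16&8\\
12&y^3z+z^6&5,3;18&9
\end{array}
\]
The group $H_0$ acts faithfully on $x$, so it has order at most two.

{\it Rows 1--7.} If $|w|$ is odd, $-1\in\CC^*$ acts by $(x,w)\mapsto(-x,-w)$.
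If also $4|w|>|f|$, lemma \ref{conic} excludes the case. In rows 2--4 with
$4\mid|w|$, the degrees modulo 4 show that $y$ or $z$ divides $\phi$, contrary to
\eqref{prime}. In rows 1--3 we have $\Lambda=\ZZ$. The value $|w|=10$ in rows 2
and 3 gives 2-9 and 18-5.

In row 1, if $7\mid|w|$, the curve $z=0$ has coefficient $6/7$, which is
impossible. If $|w|=8$, then $f$ has order 6 for the weights $(3,2,1,1)$, so it
is not compound Du Val. The values $9,10,12,18$ give 17-4, 25-2, 10-3, 13-4.

In row 7 only $|w|=8$ remains, with the monomial $w^2z$. The torsion of
$\Lambda$ is generated by $\tau=[y]-3[z]$, of order at most 3. The relation
$2[w]=8[z]+3\tau$ excludes order 2. Orders 1 and 3 give 8-4 and 21-2.

{\it Rows 8--12.} Here $\phi_0$ contains a power $z^{2c}$. The group $\Lambda$ is
the direct sum of $\Lambda'=\langle[y],[z]\rangle\cong\ZZ$ and the group
generated by $\tau=[x]-c[z]$, where $2\tau=0$.

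Let $\tau\ne0$. If $[w]\notin\Lambda'$, lemma \ref{conic} applies. Otherwise $H$
contains the reflection in $x$, and $S=\PP(|y|,|z|,|w|)$. In row 8 with $|w|=8$,
the curve $z=0$ has coefficient $7/8$, which is impossible. The other entries
give, in order, 33, 14-3, 2-8; 7-5, 2-9*; 2-8; 6-12; 9-5.

Let $\tau=0$. If $|w|\ge9$, or in row 11, the only term not linear in $w$ is
$w^2$ or $w^2z^2$. A change of $x$ removes it. If $|w|=8$ in row 8 or 9, then
$f-x^2-z^{2c}$ is a reducible polynomial in $y,w$. So $x+\sqrt{-1}\,z^c$ is not
prime, contrary to \eqref{prime}. There remains
\[
f=x^2+y^3+z^8+\lambda wyz^3+w^3z .
\]
Choose $\mu$ with $4\mu^3=(1+\lambda\mu)^2$. Modulo $yz^2-\mu w^2$ we have
$z^6f=(xz^3)^2+(z^7+\frac{1+\lambda\mu}2w^3)^2$. So $yz^2-\mu w^2$ is not prime,
again contrary to \eqref{prime}.

\section{\bf Case $f,g\in\mm^2$}

By theorems \ref{cdv} and \ref{known}(2), any positive weights $\omega$ satisfy
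\begin{equation}\label{wt}
\textstyle\sum\omega_i-\omega(f)\ge\frac67\,\omega(g).
\end{equation}
By the equivariant splitting lemma, $f$ is a nondegenerate quadratic form $Q$ in
some variables plus an element of $\mm^3$ in the others. If $Q$ had rank one,
the weights $(3,2,2,2)$ would violate \eqref{wt}.

\medskip\noindent{\bf A).} {\it $Q$ has rank two.} Write $f=Q(x_1,x_2)+\phi(y,z)$
with $|x_1|\ge|x_2|$ and $|y|\ge|z|=1$. By \eqref{deg}, $b|g|=|yz|$. The weights
$(3,3,2,2)$ show that $g$ has a quadratic monomial in $y,z$. As $|g|>|yz|$, it is
$y^2$, and $1<|y|\le7/5$. Since $V$ is normal, $\phi\ne0$, so $|x_1|\ge3/2$.

Now $W$ is smooth along $y=z=0$ off the origin. By the degrees, this forces
$g$ to contain $x_1z$, after exchanging $x_1,x_2$ if their degrees are equal.
So $|x_1|=2|y|-1$ and $|f|\le18/5$. Hence $\phi$ is a cubic monomial
$y^iz^{3-i}$. By \eqref{prime}, $Q$ is irreducible. Thus $Q=x_1^2+x_2^2$, with
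$[x_1]-[x_2]$ of order two, and $|y|=\frac{5-i}{4-i}$. Therefore $i=0$ or $1$,
and $\Lambda=\ZZ\oplus\ZZ/2$. We get 12-2* and 18-4.

\medskip\noindent{\bf B).} {\it $Q$ has rank at least three.} Put $|f|=1$. Suppose
first that all variables of $Q$ have degree $1/2$. Choose three of them and let
$z$ be the fourth variable. Then $b|g|=\frac12+|z|$. As $g$ is prime,
$z\nmid g$, so $|g|=\alpha/2$ with an integer $\alpha\ge2$. If $f$ involves $z$,
then $|z|=1/\beta$ with an integer $\beta\ge2$, and $\alpha=2$. If not, $V$ is
singular along the $z$-axis, so $g$ contains some $z^\beta$. In both cases
$b=\frac1\alpha+\frac1\beta$, which cannot lie in $[\frac67,1)$.

So $f=x_1x_2+\phi(y,z)$ with $|x_1|>\frac12>|x_2|$. Here $\phi$ has multiplicity
two and is irreducible by \eqref{prime}. Thus $\phi=y^2+z^c$, and
$[y]\ne\frac c2[z]$ if $c$ is even. By \eqref{deg},
\[
\frac12+\frac1c<|g|\le\frac7{12}+\frac7{6c}.
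\]
Since $W\setminus0$ is smooth, $g$ contains $x_i^\alpha$, $x_i^\alpha y$ or
$x_i^\alpha z$ for each $i$.

For $i=1$ the bound on $|g|$ leaves $x_1z$, and also $x_1y$ and $x_1^2$ if $c=2$.
The monomial $x_1^2$ would give $\frac5{12}\le|x_2|<\frac12$, and then no monomial
for $i=2$ has degree in $(1,\frac76]$. So we may assume that $g$ contains $x_1z$.
Then $|x_2|\ge\frac5{12}-\frac1{6c}$. For $i=2$, a monomial $x_2^\alpha z$ would
force $\alpha=c=2$ and $z\mid g$. The other possibilities are the following.
\[
\begin{array}{l|c|c|c|c}
\text{monomial of }g&x_2^2&x_2^3&x_2y&x_2^2y\\\hline
c&3,4,5,6&2&3,4&2\\
\text{defect of the $x_1$-axis}&4c-6&4&3c-5&3
\end{array}
\]
The defects are computed by \ref{defect} in the group $\widetilde\Lambda$ defined
by $f$ and the two monomials of $g$. The group $\Lambda$ is a quotient of
$\widetilde\Lambda$ by a finite subgroup. For $c=3$ there is no torsion. For even
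$c$ the torsion is generated by $[y]-\frac c2[z]$, which survives in $\Lambda$.
For $c=5$ it has order three.

So either $\Lambda=\widetilde\Lambda$, or $c=5$ and $\Lambda=\ZZ$. In the first
case the bound on the defect leaves one value of $c$ in each column, and we get
18-3, 18-2, 55, 56. The second case is 6-5. This completes the proof of theorem
\ref{main}.

\end{document}
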